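\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\udens}{\overline{\operatorname{dens}}\,}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Qed}{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcounter{dfn}
\newenvironment{dfn}{\par\medskip\refstepcounter{dfn}\noindent
  \textbf{Definition \thedfn\ }\sffamily}{\par\medskip}
\newenvironment{quoted}[1]{\par\medskip\noindent
  \textbf{Theorem} \sffamily(#1)\\}{\par\medskip}
\newcounter{mysec}
\newcommand{\mysection}[1]{\par\bigskip\refstepcounter{mysec}%
  \centerline{\large\bfseries \S\themysec.\ #1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
{\Large\bfseries Spectra of bounded sets lie on almost periodic hypersurfaces}\\[2ex]
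\small Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set $\Lambda\subset\RR^d$ is a \emph{spectrum} of $\Omega\subset\RR^d$ if the
exponentials with frequencies in $\Lambda$ form an orthogonal basis of
$L^2(\Omega)$. On the line every spectrum of a bounded set is periodic. In
higher dimension this is false, already for the cube. We show that long range
order nevertheless persists, for every bounded measurable $\Omega$ and every $d$.
Up to a subset of density zero, every spectrum is confined to almost periodic sets
of arbitrarily small density, at the rate that corresponds to codimension one.
Some limit of its translates has its entire Bohr closure inside an analytic
hypersurface. Every spectrum has infinitely many Bragg peaks, and every weak
tiling by $\Omega$ has infinitely many atoms. The exponents in all our estimates
are best possible.
\end{abstract}

\mysection{Introduction}\label{sec:intro}

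Throughout, $\Omega\subset\RR^d$ is a measurable set of measure $1$ and finite
diameter $D$. Nothing is assumed about its boundary. We translate it so that
$|x|\le D$ on $\Omega$, and we put
\begin{align*}
e_\lambda(x)&=\exp 2\pi i\inner{\lambda}{x},\\
f(\xi)&=\ft{\one_\Omega}(\xi)=\int_\Omega e_{-\xi}(x)\,dx,\\
Z&=\{\xi\in\RR^d:\ f(\xi)=0\}\cup\{0\}.
\end{align*}
The function $f$ is entire, $f(0)=1$ and $Z=-Z$. We write $Q_R=[-R,R]^d$,
$B_R(x)$ for the open ball, $B_R=B_R(0)$, and $A_\delta=A+B_\delta$. The letters
$C$ and $c$ stand for positive constants that depend only on $d$. Note that
$D\ge c$.

\begin{dfn}
A set $\Lambda\subset\RR^d$ is a \emph{spectrum} of $\Omega$ if
$\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\Omega)$.
If $\Omega$ has a spectrum it is \emph{spectral}.
\end{dfn}

\noindent\textbf{Example:} Let $d\ge2$ and let $\alpha\in\RR^{d-1}$ be such that
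$1$ and the coordinates of $\alpha$ are rationally independent. The non-periodic set
\begin{equation}\label{example}
\Lambda_\alpha=\{(k,\ n+k^2\alpha):\ k\in\ZZ,\ n\in\ZZ^{d-1}\}
\end{equation}
is a spectrum of the unit cube.

\begin{dfn} (Density)\\
(i) The \emph{upper density} of a measurable set $A\subset\RR^d$ is
$\udens A=\limsup_{R\to\infty}|A\cap Q_R|/|Q_R|$.\\
(ii) A discrete set $A\subset\RR^d$ is \emph{sparse} if
$\sup_x\#(A\cap(x+Q_R))=o(R^d)$ as $R\to\infty$.
\end{dfn}

\begin{dfn}
A \emph{trigonometric polynomial} is a finite linear combination of the $e_t$,
$t\in\RR^d$. Uniform limits of these are called \emph{almost periodic}. Such a
function $h$ has a mean $M(h)=\lim|Q_R|^{-1}\int_{Q_R}h$. The \emph{Bohr closure}
of $A\subset\RR^d$ is its closure in the weakest topology on $\RR^d$ in which all
almost periodic functions are continuous.
\end{dfn}

\noindent\textbf{Remarks}\\
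1. If $\Lambda$ is a spectrum then $\Lambda-\Lambda\subset Z$. In particular the
distances between its points are bounded below.\\
2. A set $\Lambda$ is a spectrum exactly when
\begin{equation}\label{parseval}
\sum_{\lambda\in\Lambda}|f(x-\lambda)|^2=1\qquad(x\in\RR^d),
\end{equation}
and then $\#(\Lambda\cap(x+Q_R))=(1+o(1))|Q_R|$ uniformly in $x$ (see \cite{K00}).\\
3. By Remark 1, any sequence of translates of a spectrum has a locally convergent
subsequence. The limit is again a spectrum. Indeed $f=f*\phi$ for a Schwartz
function $\phi$, so $\sum_{k\in\ZZ^d}\sup_{k+Q_1}|f|^2<\infty$ and
\eqref{parseval} passes to the limit.

\medskip
Fuglede \cite{F74} conjectured that the spectral sets are the sets which tile
$\RR^d$ by translations. For convex bodies this is true. Kolountzakis \cite{K00}
proved that a spectral convex body is symmetric, and the program was continued in
\cite{IKT03,GL17} and completed by Lev and Matolcsi \cite{LM22}. For general sets
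the conjecture is false \cite{T04,KM06}, even in the plane \cite{Z26}. What remains
is the expectation behind it, that an orthogonal basis of exponentials can only
come from something like a crystal.

On the line this expectation is a theorem. Iosevich and Kolountzakis \cite{IK13},
extending the result of Bose and Madan \cite{BM11} on finite unions of intervals,
proved that every spectrum of a bounded measurable set is periodic. Their argument
begins with the fact that $Z$ is discrete, so that only finitely many gaps occur in
$\Lambda$. For $d\ge2$ this is no longer available, and \eqref{example} shows that
the conclusion fails. As far as we know, no long range order had been established
for the spectra of a general bounded set in any dimension $d\ge 2$. Our main result
provides it.

\begin{theorem}\label{th:main}
Let $\Lambda$ be a spectrum of $\Omega$.

\noindent{\rm (i)} For every $\delta>0$ there are a trigonometric polynomial
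$q\ge0$ and a sparse set $E\subset\Lambda$ such that
$$
q\ge1\ \text{ on }\ (\Lambda\setminus E)_\delta,\qquad M(q)\le CD\delta .
$$
{\rm (ii)} Some limit $\Lambda'$ of translates of $\Lambda$, which is again a
spectrum of $\Omega$, has the following properties. Its Bohr closure $X$ is
contained in the zero set of an entire function $F\not\equiv0$ on $\CC^d$, and
$\udens X_\delta\le CD\delta$ for all $\delta>0$.
\end{theorem}

The same order can be seen on the Fourier side.

\begin{dfn}
An \emph{autocorrelation} of a spectrum $\Lambda$ is a vague limit $\gamma$ of the
measures $|Q_R|^{-1}\sum_{\lambda,\lambda'\in\Lambda\cap Q_R}\delta_{\lambda-\lambda'}$
along some sequence $R\to\infty$. The positive measure $\ft\gamma$ is the
corresponding \emph{diffraction}, and its atoms are the \emph{Bragg peaks}.
A \emph{weak tiling} by $\Omega$ is a locally finite measure $\mu\ge\delta_0$ with
$\one_\Omega*\mu=1$ a.e.
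\end{dfn}

Lev and Matolcsi \cite{LM22} observed that $f\gamma=\delta_0$, so that $\ft\gamma$
is a weak tiling. This is the basis of their work on convex bodies; see also
\cite{KLM23,KLM25}. The definition of a weak tiling allows $\mu-\delta_0$ to be a
continuous measure. We show that this never happens.

\begin{theorem}\label{th:bragg}
{\rm (i)} If $\ft\gamma$ is a diffraction of a spectrum of $\Omega$ then
$$
\sum_{|t|\le R}\ft\gamma(\{t\})^2\ \ge\ c\,\frac RD\qquad\text{for all }R>0 .
$$
In particular $\ft\gamma(\{t\})\ge cD^{-d}$ for some $t$ with $0<|t|\le CD$.

\noindent{\rm (ii)} If $\mu$ is any weak tiling by $\Omega$, which need not be
spectral, then
$$
\limsup_{R\to\infty}\frac1R\sum_{|t|\le R}\mu(\{t\})^2\ \ge\ \frac cD .
$$
\end{theorem}

Neither theorem can be improved in order of magnitude. For $d=1$ take
$\Lambda=\ZZ$, and for $d\ge2$ take the spectrum \eqref{example}. By Weyl's theorem
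the average of $e_t$ over $\Lambda_\alpha\cap Q_R$ tends to $1$ for
$t\in\ZZ\times\{0\}$ and to $0$ for all other $t$. An almost periodic function
therefore has the same average over $\Lambda_\alpha$ as over the hyperplanes
$\ZZ\times\RR^{d-1}$. It follows that these hyperplanes are the Bohr closure of
$\Lambda_\alpha$, and that $M(q)\ge2\delta$ in Theorem \ref{th:main}(i) when
$\delta\le1/2$. Also, with $m_k$ denoting Lebesgue measure on $\RR^k$,
$$
\gamma=\delta_0\otimes\delta_{\ZZ^{d-1}}+\delta_{\ZZ\setminus\{0\}}\otimes m_{d-1},
\qquad
\ft\gamma=\delta_\ZZ\otimes\delta_0+m_1\otimes\delta_{\ZZ^{d-1}\setminus\{0\}},
$$
where $\delta_A=\sum_{a\in A}\delta_a$. So the sums in Theorem \ref{th:bragg} can
grow linearly in every dimension.

We expect that the hypersurface in Theorem \ref{th:main} can be taken to be a union
of hyperplanes, and that every bounded spectral set tiles with a lattice at some
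integer level, as it does for $d=1$ \cite{IK13}. We do not prove either statement.

In \S\ref{sec:zeros} we estimate the size of the real and of the complex zero set of
$f$. No asymptotic formula for $f$ exists in our generality. We use instead that on a
ball of radius $R$ it is exponentially close to a polynomial of degree $CDR$.

In \S\ref{sec:main} we prove Theorems \ref{th:main} and \ref{th:bragg}. The point is
that $\Lambda$ has positive density while $\Lambda-\Lambda$ lies in the thin set $Z$.
We exploit this by splitting a correlation function into an almost periodic part and
a negligible part. This device goes back to the work of Bogolyubov and F\o lner
\cite{Fo54} on difference sets and to Eberlein \cite{E55}; see also \cite{BFW06}.

\mysection{The zero set of the Fourier transform}\label{sec:zeros}

In this section $\Omega$ is not assumed to be spectral. We have
\begin{equation}\label{growth}
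|f(z)|\le e^{2\pi D|\operatorname{Im}z|}\quad(z\in\CC^d),\qquad
f(i\eta)\ge e^{-2\pi D|\eta|}\quad(\eta\in\RR^d).
\end{equation}
We begin with a uniform version of the classical convergence of the logarithmic
integral.

\begin{lemma}\label{lm:log}
If $\theta,\eta\in\RR^d$, $|\theta|=1$ and $|\eta|\le r$, then
$$
\int_{-\infty}^\infty\log^+\frac1{|f(s\theta+i\eta)|}\,\frac{ds}{1+s^2}
\ \le\ 4\pi^2D(1+r).
$$
\end{lemma}

\noindent\textbf{Proof.}
Let $G(w)=e^{2\pi iDw-2\pi Dr}f(w\theta+i\eta)$. By \eqref{growth}, $|G|\le1$ in the
closed upper half-plane and $|G(i)|\ge e^{-4\pi D(1+r)}$. Since $\log|G(i)|$ is at
most the Poisson integral of $\log|G|$,
$$
\frac1\pi\int_{-\infty}^\infty\log\frac1{|G(s)|}\,\frac{ds}{1+s^2}\le4\pi D(1+r).
$$
For real $s$ we have $|G(s)|\le\min\{1,|f(s\theta+i\eta)|\}$, and the lemma follows.
\Qed

\begin{theorem}\label{th:tube}
For every $\delta>0$ we have $\udens Z_\delta\le CD\delta$.
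\end{theorem}

We shall use the following bound \cite{W93}.

\begin{quoted}{Wongkew}
Let $P\not\equiv0$ be a real polynomial on $\RR^d$ of degree at most $N$, and let $B$
be a ball of radius $\rho$. Then the $\delta$-neighborhood of $\{P=0\}\cap B$ has
measure at most $C\sum_{j=1}^d(N\delta)^j\rho^{d-j}$.
\end{quoted}

\noindent\textbf{Proof of Theorem \ref{th:tube}.}
We may assume that $D\delta\le1$. Let $R$ be large and $B=B_{2\sqrt d R}$, so that
$(Q_R)_\delta\subset B$. For $x\in\Omega$ and $\xi\in B$ we have
$2\pi|\inner{x}{\xi}|\le A$, where $A=4\pi\sqrt d\,DR$. Let $p$ be the Taylor
polynomial of $f$ at $0$ of degree $N=\lceil e^2A\rceil\le CDR$. Then
$$
|f-p|\le\frac{A^{N+1}}{(N+1)!}\le e^{-(N+1)}\le e^{-DR}\qquad\text{on }B .
$$
Put $P=|p|^2-4e^{-2DR}$. This is a real polynomial on $\RR^d$ of degree at most $2N$,
and $P(0)>0$.

Let $x\in Q_R$ be at distance less than $\delta$ from a real zero $\xi$ of $f$. Then
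$P(\xi)<0$. If $P(x)\ge0$ then $P$ vanishes somewhere on the segment from $x$ to
$\xi$. By Wongkew's theorem the set of these $x$ has measure at most
$$
C\sum_{j=1}^d(DR\delta)^jR^{d-j}\le CD\delta R^d .
$$
If $P(x)<0$ then $x$ belongs to
$$
Y_R=\{x\in Q_R:\ |f(x)|\le3e^{-DR}\}.
$$
It remains to check that $|Y_R|=o(R^d)$. Fix a unit vector $\theta$. The set of
$s\ge0$ with $s\theta\in Y_R$ has measure at most
$$
\sqrt R+\frac{1+dR^2}{DR-\log3}\int_{\sqrt R}^\infty
\log^+\frac1{|f(s\theta)|}\,\frac{ds}{1+s^2},
$$
which is $o(R)$ by Lemma \ref{lm:log}. This measure is also at most $\sqrt d\,R$. We
integrate in polar coordinates and use dominated convergence in $\theta$.
\Qed

Now let $V=\{z\in\CC^d:f(z)=0\}$. We write $\vol$ for $(2d-2)$-dimensional Hausdorff
measure, which is counting measure when $d=1$.

\begin{theorem}\label{th:area}
For every $r>0$ there is a constant $K=K(d,D,r)$ such that, for all $R\ge1$,
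$$
\vol\{z\in V:\ \operatorname{Re}z\in Q_R,\ |\operatorname{Im}z|\le r\}\le KR^d .
$$
\end{theorem}

\noindent\textbf{Proof.}
The value of $K$ may change from line to line. Lemma \ref{lm:log} and polar
coordinates give
\begin{equation}\label{logmean}
\int_{Q_R}\log^+\frac1{|f(x+i\eta)|}\,dx\le KR^{d+1}\qquad(|\eta|\le r).
\end{equation}
By Wirtinger's formula \cite{C89}, the volume of a piece of a complex hypersurface is
the sum of the volumes of its $d$ projections to the coordinate hyperplanes, counted
with multiplicity. It is enough to treat the projection $(z_1,z')\mapsto z'$.

For $z'\in\CC^{d-1}$ with $\operatorname{Re}z'\in[-R,R]^{d-1}$ and
$|\operatorname{Im}z'|\le r$, let $n(z')$ be the number of zeros of
$w\mapsto f(w,z')$ in the rectangle $|\operatorname{Re}w|\le R$,
$|\operatorname{Im}w|\le r$. This rectangle lies in the disk of radius $2R+r$ about
any $s\in[-R,R]$. Jensen's formula in the disk of twice that radius, together with
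\eqref{growth}, gives
$$
n(z')\le KR+2\log^+\frac1{|f(s,z')|}.
$$
Average this over $s\in[-R,R]$ and integrate over $\operatorname{Re}z'$. By
\eqref{logmean} with $\eta=(0,\operatorname{Im}z')$ the result is at most $KR^d$.
Integration over $\operatorname{Im}z'$ finishes the proof.
\Qed

\mysection{Proof of the main results}\label{sec:main}

We recall Wiener's lemma. If $m$ is a finite complex measure on $\RR^d$ then,
uniformly in $a\in\RR^d$, as $R\to\infty$,
\begin{equation}\label{wiener}
\frac1{|Q_R|}\int_{a+Q_R}\ft m\ \longrightarrow\ m(\{0\}),\qquad
\frac1{|Q_R|}\int_{a+Q_R}|\ft m|^2\ \longrightarrow\ \sum_t|m(\{t\})|^2 .
\end{equation}

Let $\Lambda$ be a spectrum and fix $\delta>0$. Choose a Lipschitz function $u$ with
$\one_{Z_{2\delta}}\le u\le\one_{Z_{3\delta}}$, and a smooth function $\kappa\ge0$ of
integral $1$ with support in $B_\delta$. Put
$$
v(y)=\sum_{\lambda\in\Lambda}\kappa(y-\lambda).
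$$
By Remarks 1 and 2, $v$ is bounded and Lipschitz, and its averages over $x+Q_R$ tend
to $1$ uniformly in $x$. By the Arzel\`a--Ascoli theorem there is a sequence
$R_n\to\infty$ along which the limits
$$
[\phi,\psi](x)=\lim_{n\to\infty}\frac1{|Q_{R_n}|}\int_{Q_{R_n}}
\phi(y+x)\overline{\psi(y)}\,dy
$$
exist for all $x$ and all $\phi,\psi$ in the linear span of $u$ and $v$. We define
$g=[v,u]$.

\begin{lemma}\label{lm:g}
We have $0\le g\le1$, and $g=1$ on $\Lambda_\delta$. Moreover $g=h+w$, where

\noindent{\rm (a)} $h$ is almost periodic, $h\ge0$ and $M(h)\le CD\delta$;

\noindent{\rm (b)} for all $\epsilon,L>0$ the $L$-neighborhood of $\{|w|>\epsilon\}$
meets $a+Q_R$ in measure $o(R^d)$, uniformly in $a$.
\end{lemma}

\noindent\textbf{Proof.}
The bounds on $g$ are clear. If $x\in\Lambda_\delta$ and $v(y+x)\ne0$ then
$$
y\in\Lambda-\Lambda+B_{2\delta}\subset Z_{2\delta},
$$
so $u(y)=1$. Hence $g(x)$ is the mean of $v$, which is $1$.

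Each function $[\phi,\phi]$ is continuous and positive definite. By Bochner's theorem
and polarization, $g=\ft m$ for a finite complex measure $m$. Let $h$ and $w$ be the
Fourier transforms of the atomic and of the continuous part of $m$. Both are real,
because $g$ is, and $h$ is almost periodic. The function $w$ is uniformly continuous,
and by \eqref{wiener} the averages of $|w|^2$ over $a+Q_R$ tend to $0$ uniformly in
$a$. By uniform continuity $\int_{B_{L+1}(x)}|w|^2$ is bounded below by a positive
constant for $x$ in the $L$-neighborhood of $\{|w|>\epsilon\}$. This proves (b).

Suppose that $h(x)<-\epsilon$ for some $x$ and some $\epsilon>0$. By almost
periodicity this happens in every ball of some fixed radius, and $w=g-h>\epsilon$ at
these points. That contradicts (b), so $h\ge0$. Finally
$$
M(h)=\lim_{L\to\infty}\frac1{|Q_L|}\int_{Q_L}g
\ \le\ \udens Z_{3\delta}\cdot\lim_{L\to\infty}\ \sup_y\frac1{|Q_L|}\int_{y+Q_L}v
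\ \le\ CD\delta
$$
by Theorem \ref{th:tube}.
\Qed

\noindent\textbf{Proof of Theorem \ref{th:main}(i):}
Approximate $h$ uniformly to get a real trigonometric polynomial $q$ with
$2h\le q\le2h+D\delta$. Then $q\ge0$ and $M(q)\le CD\delta$. Let $E$ consist of those
$\lambda\in\Lambda$ for which $|w|>1/2$ somewhere in $B_\delta(\lambda)$. By Lemma
\ref{lm:g}(b) and Remark 1, $E$ is sparse. On $(\Lambda\setminus E)_\delta$ we have
$h=1-w\ge1/2$, so $q\ge1$ there.
\Qed

For part (ii) we need a compactness theorem for analytic sets \cite{B64,C89}.

\begin{quoted}{Bishop}
Let $V_1,V_2,\ldots$ be analytic subsets of $\CC^d$ of pure dimension $d-1$ such that
$\sup_m\vol(V_m\cap B)<\infty$ for every ball $B$. Then a subsequence converges,
locally in the Hausdorff sense, to an analytic set which is empty or of pure dimension
$d-1$.
\end{quoted}

\noindent\textbf{Proof of Theorem \ref{th:main}(ii):}
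Let $g_m=h_m+w_m$ be the functions of Lemma \ref{lm:g} for $\delta=1/m$. By part (b) of
that lemma there are points $a_j\in\RR^d$ such that
$$
|w_m|\le1/j\ \text{ on }\ B_j(a_j),\qquad m=1,\ldots,j .
$$
The translates of an almost periodic function are precompact in the uniform norm. After
passing to a subsequence we may therefore assume that $\Lambda-a_j$ converges to a
spectrum $\Lambda'$ (Remark 3), and that for every $m$ the functions $h_m(\cdot+a_j)$
converge uniformly to an almost periodic function $H_m$. Then
\begin{equation}\label{limit}
g_m(\cdot+a_j)\longrightarrow H_m\quad\text{locally uniformly, as }j\to\infty .
\end{equation}
It follows that $H_m\ge0$, that $M(H_m)\le CD/m$, and that $H_m=1$ on
$\Lambda'+B_{1/m}$. For each $b\in B_{1/m}$ the almost periodic function
$H_m(\cdot+b)$ equals $1$ on $\Lambda'$, hence on its Bohr closure $X$. So $H_m=1$ on
$X_{1/m}$, and $\udens X_{1/m}\le CD/m$. This gives the density bound for $\delta\le1$.
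For $\delta>1$ it is trivial, since $D\ge c$.

To construct $F$ we shall find translates of $V$ which pass close to more and more
points of $X$, and whose volumes remain bounded. Choose finite sets
$S_1\subset S_2\subset\cdots\subset X$ whose union is dense in $X$ in the Euclidean
topology. For $y\in\RR^d$ and $k=1,2,\ldots$ put
$$
A_k(y)=\vol\{z\in V:\ |z-y|<k\}.
$$
A ball of radius $k$ contains a bounded number of points of $\Lambda$. So by Theorem
\ref{th:area} there are constants $K_k>0$, independent of $a\in\RR^d$, such that
\begin{equation}\label{areas}
\sum_{\lambda\in\Lambda\cap Q_R}A_k(a-\lambda)\le K_k|Q_R|
\qquad\text{whenever }R\ge|a|+k .
\end{equation}

Fix $m$, and let $u,\kappa,v,R_n$ be the objects that define $g_m$. By \eqref{limit}
one of the points $a=a_j$ satisfies $\sum_{x\in S_m}(1-g_m(x+a))<1/2$. After a change
of variable this says
$$
\lim_{n\to\infty}\frac1{|Q_{R_n}|}\sum_{\lambda\in\Lambda\cap Q_{R_n}}
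\int\kappa(y-\lambda)\sum_{x\in S_m}\bigl(1-u(y-x-a)\bigr)\,dy\ <\ \frac12 .
$$
Since $\Lambda$ has density $1$, for large $n$ the integral is less than $1$ for at
least $|Q_{R_n}|/3$ of the points $\lambda\in\Lambda\cap Q_{R_n}$. For each such
$\lambda$ there is a $y\in B_{1/m}(\lambda)$ with $u(y-x-a)>0$ for all $x\in S_m$. As
$Z=-Z$, we get
\begin{equation}\label{near}
S_m+a-\lambda\ \subset\ Z_{4/m}.
\end{equation}
On the other hand, by \eqref{areas}, all but at most $|Q_{R_n}|/8$ of the points
$\lambda\in\Lambda\cap Q_{R_n}$ satisfy
\begin{equation}\label{bounded}
A_k(a-\lambda)\le2^{k+3}K_k,\qquad k=1,\ldots,m .
\end{equation}
Thus infinitely many $\lambda$ satisfy both \eqref{near} and \eqref{bounded}. Choose
one so large that $S_m+a-\lambda$ misses $B_{4/m}$, and put $V_m=V-(a-\lambda)$.

By \eqref{near} every point of $S_m$ is within $4/m$ of $V_m$. By \eqref{bounded} the
volumes of the sets $V_m$ in any fixed ball are bounded. Bishop's theorem gives a limit
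set $W$. It is closed and contains every $S_m$, so it contains $X$. In particular $W$ is
not empty, and so it is analytic of pure dimension $d-1$. The second Cousin problem is
solvable in $\CC^d$, so $W$ is the zero set of an entire function $F\not\equiv0$.
\Qed

\noindent\textbf{Proof of Theorem \ref{th:bragg}:}
Let $\mu$ be a weak tiling. Integrating $\one_\Omega*\mu=1$ over $B_{R+D}(x)$ gives
\begin{equation}\label{tb}
\mu\bigl(\overline{B_R(x)}\bigr)\le|B_{R+D}|\qquad(x\in\RR^d,\ R>0).
\end{equation}
The same equation shows that no atom of $\mu$ exceeds $1$, so $\mu(\{0\})=1$.

(i) The measure $\gamma$ is positive, even and supported in the closed set $Z$. By
Remark 2 we have $\gamma(x+Q_L)=(1+o(1))|Q_L|$ uniformly in $x$. Fix an even smooth
function $\phi$ with support in $B_1$ such that $0\le\phi\le1$, $\ft\phi\ge0$, and
$\ft\phi\ge c_0$ on $B_{c_0}$, where $c_0>0$ depends only on $d$. The finite measure
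$\phi(\cdot/R)\ft\gamma$ has Fourier transform
$$
\Phi(x)=R^d\int\ft\phi\bigl(R(x-\xi)\bigr)\,d\gamma(\xi)
\ \ge\ c_0R^d\,\gamma\bigl(B_{c_0/R}(x)\bigr).
$$
The function on the right has mean $c_0|B_{c_0}|$ and vanishes off $Z_{c_0/R}$. By the
Cauchy--Schwarz inequality and Theorem \ref{th:tube}, the mean of $\Phi^2$ is at least
$cR/D$. By \eqref{wiener} this mean equals
$\sum_t\phi(t/R)^2\,\ft\gamma(\{t\})^2$, which proves the inequality.

Now take $R=CD$ with $C$ so large that the sum over $0<|t|\le R$ is at least $1$. Since
$\ft\gamma$ is a weak tiling, \eqref{tb} shows that one of these atoms is at least
$|B_{R+D}|^{-1}\ge cD^{-d}$.

(ii) By \eqref{tb} the measure $\mu$ is tempered, and $f\ft\mu=\delta_0$. Hence the
distribution $\ft\mu$ is supported in $Z$. Fix a Schwartz function $\psi$ with
$\psi(0)=1$ and with $\ft\psi$ supported in $B_1$. The Fourier transform of the finite
measure $\psi(\cdot/R)\mu$ vanishes off $Z_{1/R}$, and by \eqref{wiener} its mean is
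$\mu(\{0\})=1$. As in (i) we get
$$
\sum_t|\psi(t/R)|^2\mu(\{t\})^2\ \ge\ cR/D\qquad(R>0).
$$
Write $\Sigma(R)=\sum_{|t|\le R}\mu(\{t\})^2$. The left side is at most
$C\sum_{k\ge0}4^{-k}\Sigma(2^kR)$. If $\Sigma(R)\le\epsilon R$ for all large $R$, this
is at most $2C\epsilon R$ for all large $R$. Therefore $\epsilon\ge c/D$.
\Qed

\mysection{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
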